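\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathscr B}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The Kostant problem for simple modules]{Zhelobenko Invariants and the Kostant Clifford Algebra Problem for Arbitrary Simple Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

\medskip

Let $\g$ be a complex simple Lie algebra and $V$ a finite dimensional simple $\g$ module. Chevalley restriction of $(V\otimes S(\g))^\g$, followed by evaluation at $\rho$, filters the zero weight space of $V$. Using instead $U(\g)$, a Harish-Chandra map and a multiple of $\rho$ gives a one parameter family of filtrations. Joseph showed that for the adjoint module each of these is contained in the first. This was the main step in proving Kostant's Clifford algebra conjecture.

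We find all $V$ for which Joseph's theorem holds. They are the adjoint module, the modules with a one dimensional zero weight space, and the hook Schur modules of $\mathfrak{sl}(n)$ with their duals. For these we compute the Zhelobenko invariants on the line $\C\rho$ exactly. We also find all $V$ for which the enveloping and symmetric filtrations agree at the single point $\rho$, answering a question of Kusumastuti and Moreau.

\section{Introduction}

We work over the complex numbers.

\subsection{}\label{1.1}

Let $\g$ be a simple Lie algebra, with Cartan subalgebra $\h$, roots $\Delta$, positive roots $\Delta^+$ and Weyl group $W$. The simple roots $\alpha_i$, $i\in I$, are numbered as in \cite{Bo}. Write $e_i,h_i,f_i$ for the Chevalley generators, $s_i$ for the simple reflections, $\varpi_i$ for the fundamental weights and $\rho$ for their sum. Let $o(\beta)$ be the height of $\beta$. In the simply-laced case all roots are called short. We take $n\geq 2,3,4$ in types $B_n,C_n,D_n$ respectively.

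The Langlands dual $\g^\vee$ has Cartan subalgebra $\h^*$. Denote its Chevalley generators by $e_i^\vee,\alpha_i,f_i^\vee$ and set $e^\vee=\sum e_i^\vee$. We identify $\h$ with $\h^*$ by an invariant form when convenient.

Throughout, $V=V(\mu)$ is a finite dimensional simple module whose highest weight $\mu$ lies in the root lattice, so that $V_0\neq0$. It is called \emph{small} if twice a root is never a weight of $V$ \cite{Bro}.

\subsection{}\label{1.2}

There are two Harish-Chandra maps from $(V\otimes U(\g))^\g$ to $V_0\otimes S(\h)$: the ordinary one $\Phi$, applied to the second factor, and the generalized one $\hat\Phi$ of \cite{KNV}. Let $U^m(\g)$ be the canonical filtration. For $s\in\C$ put
$$\F^m_s=\{\hat\Phi(z)((s-1)\rho)\ :\ z\in (V\otimes U^m(\g))^\g\}\subset V_0 .$$
One gets the same subspace from $\Phi$ by evaluating at $-(s+1)\rho$, see \ref{2.1}. Thus $\F_{-2}$ is the \emph{enveloping filtration}, given by $\Phi$ and evaluation at $\rho$. The \emph{symmetric filtration} $\F_\infty^m$ consists of the values at $\rho$ of the elements of $(V\otimes S(\g))^\g$ of degree at most $m$.

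Say that $V$ has the \emph{Kostant property} if $\F^m_s\subset\F^m_\infty$ for all $m$ and all $s\in\C$.

For the adjoint module, $\F^m_\infty$ is the kernel of $(\ad e^\vee)^{m+1}$ on $\h^*$ by Rohr \cite{R}. The main theorem of Joseph's paper \cite{J1} therefore says that the adjoint module has the Kostant property. Alekseev and Moreau \cite{AM} and Joseph \cite{J2} deduced Kostant's Clifford algebra conjecture, which Bazlov \cite{Ba} had proved in type $A$. Another proof in types $A$ and $C$ is given in \cite{KM}, and a version for symmetric pairs in \cite{CGKP}.

\subsection{}\label{1.3}

The problem for general $V$ was raised and left open in \cite[1.7, 3.3]{J1}. There one also finds Alekseev's counterexample, the $27$ dimensional module for $\mathfrak{sl}(3)$. Kusumastuti and Moreau \cite[1.5]{KM} ask for which $V$ the enveloping and symmetric filtrations are equal. We settle both questions. The answers involve the following list.

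\smallskip

(a) $V$ is the trivial or the adjoint module.

(b) $\g$ has type $B_n$ or $G_2$, and $V=V(\varpi_1)$, of dimension $2n+1$ or $7$.

(c) $\g=\mathfrak{sl}(n)$, and $V$ or $V^*$ is the Schur module of a hook $(Kn-p,1^p)$, where $K\geq1$ and $0\leq p\leq n-2$.

\smallskip

Theorem \ref{7.1} states that \emph{$V$ has the Kostant property if and only if it is on this list}. Theorem \ref{7.2} states that \emph{the enveloping and symmetric filtrations are equal if and only if $V$ is on the list, with $K=1$ in case \textup{(c)}}.

For the adjoint module we sharpen the inclusion of \cite{J1} to a formula. The Zhelobenko invariants have free generators whose values at $s\rho$ are
$$\Big(s+1\Big)\Big(s+\frac12\Big)\cdots\Big(s+\frac1m\Big)\,v,$$
where $m$ is an exponent and $v$ is a corresponding vector of the principal basis. There is a similar formula for the hooks.

\subsection{}\label{1.4}

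Section 3 treats the modules on the list. It uses the recursion of \cite[Prop. 7.8]{J1}, for which we give a short proof that is uniform in the type. Sections 4 and 5 exclude the other non-small modules. The obstruction is the order of vanishing of a dynamical Weyl group operator \cite{EV} at one point of $\C\rho$, which we compute in a basis with positivity properties. This argument was suggested by the equivariant multiplicities of \cite{BKK}, though it uses no geometry.

Section 6 treats small modules, one value of $s$ at a time and type by type. It uses the graded Hecke algebra, whose relation to Harish-Chandra maps goes back to Oda \cite{O}. The polynomials occurring there are akin to the extended Joseph polynomials of \cite{DZ}. In type $E$ we rely on Reeder's description \cite{Re} of zero weight spaces.

\section{The Zhelobenko Invariants}

\subsection{}\label{2.1}

A vector of $V_0$ has \emph{spin $k$} for a root $\alpha$ if it lies in the $(2k+1)$ dimensional isotypic component for the $\mathfrak{sl}(2)$ subalgebra attached to $\pm\alpha$. Let $\pi_{i,k}$ be the projection of $V_0$ onto the vectors of spin $k$ for $\alpha_i$. On its image $f_ie_i$ acts by $k(k+1)$ and $s_i$ by $(-1)^k$. The kernel of $e_i^k$ on $V_0$ is the sum of the components of spin less than $k$. The $\pi_{i,k}$ are self-adjoint for the contravariant form $\langle\ ,\ \rangle$.

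A \emph{Zhelobenko invariant} is a polynomial map $J:\h^*\to V_0$ such that, for all $i$ and $k$,
\begin{equation}\label{Z}
\pi_{i,k}J=(h_i+1)(h_i+2)\cdots(h_i+k)\,Q_{i,k},\qquad Q_{i,k}(s_i\lambda)=Q_{i,k}(\lambda),
\end{equation}
with $Q_{i,k}$ polynomial. These form an $S(\h)^W$ module $Z(V)$.

By \cite[Thm. 1, Prop. 4]{KNV}, sending $z$ to $\lambda\mapsto\hat\Phi(z)(\lambda-\rho)$ is a bijection of $(V\otimes U(\g))^\g$ onto $Z(V)$. By \cite[Thm. 2.4]{J2}, so is sending $z$ to $\lambda\mapsto\Phi(z)(-\lambda-\rho)$. In both cases the leading term of the image is, up to sign, the Chevalley restriction of the symbol of $z$. Since that restriction is injective, both bijections preserve degrees. Hence
$$\F^m_s=\{J(s\rho):J\in Z(V),\ \deg J\leq m\}.$$
Twisting by the Chevalley involution identifies $Z(V)$ with $Z(V^*)$. So all our questions have the same answer for $V$ and $V^*$. They are also unchanged by diagram automorphisms.

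\subsection{}\label{2.2}

By Kostant \cite{K2}, $(V\otimes S(\g))^\g$ is free over $S(\g)^\g$ on $\dim V_0$ homogeneous generators. The largest of their degrees $d_k$ is $o(\mu)$, and it occurs once. Lift the generators to $J_k\in Z(V)$, with leading terms $J_k^0$. Then $\F^m_s$ is spanned by the $J_k(s\rho)$ with $d_k\leq m$, and $\F^m_\infty$ by the corresponding $J^0_k(\rho)$.

Let $\mathbf J$ be the square matrix with columns $J_k$. The determinant formula of \cite{PRV}, transported by \ref{2.1}, states that up to a non-zero scalar
\begin{equation}\label{det}
\det\mathbf J=\prod_{\alpha\in\Delta^+}\prod_{j\geq1}(\alpha^\vee+j)^{\dim V_{j\alpha}} .
\end{equation}
The degree of the right hand side is $\sum d_k$, so the $J^0_k(\rho)$ form a basis of $V_0$. Moreover $\dim\F^m_s=\dim\F^m_\infty$ whenever $\det\mathbf J(s\rho)\neq0$. If $\dim V_0=1$, the Kostant property is immediate. This covers the trivial module and case (b).

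\subsection{}\label{2.3}

Set $R(s)=\mathbf J(s\rho)\mathbf J(-s\rho)^{-1}$. This is a rational function with values in $\operatorname{End}V_0$, and $J(s\rho)=R(s)J(-s\rho)$ for all $J\in Z(V)$.

\begin{lemma}
The operator $R(s)$ is self-adjoint. If $V$ has the Kostant property, it preserves each $\F^m_\infty$.
\end{lemma}

\begin{proof}
By \eqref{Z}, one has $J(\lambda)=a_i(h_i(\lambda))J(s_i\lambda)$, where
$$a_i(z)=\sum_k\ \prod_{j=1}^k\frac{j+z}{j-z}\ \pi_{i,k}$$
is self-adjoint. Any reduced decomposition $s_{i_1}\cdots s_{i_t}$ of the longest element thus gives $R(s)=a_{i_1}(z_1)\cdots a_{i_t}(z_t)$, with $z_p=s\,h_{i_p}(s_{i_{p-1}}\cdots s_{i_1}\rho)$. Since $s_{i_{p+1}}\cdots s_{i_t}\rho=-s_{i_p}\cdots s_{i_1}\rho$, the reversed decomposition gives the same factors in the opposite order. This proves the first assertion.

For generic $s$, the operator $R(s)$ maps $\F^m_{-s}$ onto $\F^m_s$. Under the Kostant property both equal $\F^m_\infty$, by \ref{2.2}.
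\end{proof}

\section{The Adjoint Module and the Hooks}

\subsection{}\label{3.1}

Let $V$ be the adjoint module and identify $V_0$ with $\h^*\subset\g^\vee$. For $J\in Z(V)$, condition \eqref{Z} gives $s_i$ invariant polynomials $P_i$ with
\begin{equation}\label{adj}
h_i(J)=(h_i+1)P_i,\qquad J(s_i\lambda)=J(\lambda)-h_i(\lambda)P_i(\lambda)\alpha_i .
\end{equation}
Let $\mathfrak n^\vee$ be the subalgebra generated by the $e_i^\vee$. Define a rational map $X:\h^*\to\mathfrak n^\vee$ by
\begin{equation}\label{X}
\big(1+\ad(\lambda+e^\vee)\big)X(\lambda)=[J(\lambda),e^\vee].
\end{equation}

\begin{lemma}
The map $X$ is polynomial.
\end{lemma}

\begin{proof}
Its poles lie among the hyperplanes $\gamma^\vee+1=0$ with $\gamma\in\Delta^+$. The longest element of $W$ sends each of these to a hyperplane outside this family. It therefore suffices to show that the set of poles is stable under each $s_i$.

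The coefficient of $e_i^\vee$ in $X$ is $P_i$. Write $X=P_ie_i^\vee+X'$, where $X'$ lies in the nilradical $\mathfrak m$ of the minimal parabolic subalgebra attached to $i$. Then $X'$ is determined by
$$\big(1+\ad(\lambda+e^\vee)\big)X'=[J+P_ie_i^\vee,\ e^\vee-e_i^\vee].$$
The automorphism $g=\exp(h_i(\lambda)\ad f_i^\vee)$ preserves $\mathfrak m$, fixes $e^\vee-e_i^\vee$ and sends $\lambda+e^\vee$ to $s_i\lambda+e^\vee$. By \eqref{adj} it sends $J(\lambda)+P_i(\lambda)e_i^\vee$ to $J(s_i\lambda)+P_i(s_i\lambda)e_i^\vee$, modulo $\C f_i^\vee$. Since $f_i^\vee$ commutes with $e^\vee-e_i^\vee$, we obtain $X'(s_i\lambda)=gX'(\lambda)$. Both $g$ and $g^{-1}$ are polynomial in $\lambda$, so the poles are $s_i$ stable.
\end{proof}

\subsection{}\label{3.2}

Decompose $\g^\vee$ under the principal $\mathfrak{sl}(2)$ subalgebra containing $e^\vee$ and $\rho$. Let $\h^*_r$ be the zero weight space of the $(2r+1)$ dimensional isotypic component. Then $\h^*$ is the orthogonal sum of the $\h^*_r$, and $\dim\h^*_r$ is the multiplicity of $r$ among the exponents $m_k$ of $\g$ \cite{K1}. These exponents are the degrees $d_k$ of \ref{2.2}. Set
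$$p_r(s)=\prod_{j=1}^r\Big(s+\frac1j\Big).$$

\begin{prop}
The adjoint module has the Kostant property. The generators $J_k$ may be chosen so that
$$J_k(s\rho)=p_{m_k}(s)\,v_k\qquad\text{for all }s\in\C,$$
where $v_k\in\h^*_{m_k}$ and the $v_k$ form a basis of $\h^*$.
\end{prop}

\begin{proof}
Let $X_r$ be the component of $X$ of height $r$, and put $X_0=J$. At $\lambda=s\rho$, equation \eqref{X} reads $(1+rs)X_r=-[e^\vee,X_{r-1}]$. Hence
$$(\ad e^\vee)^rJ(s\rho)=(-1)^r\,r!\,p_r(s)\,X_r(s\rho).$$
Now $(\ad e^\vee)^r$ respects the isotypic components and is injective on $\h^*_r$. By Lemma \ref{3.1}, the component $J^{(r)}(s)$ of $J(s\rho)$ in $\h^*_r$ is therefore divisible by $p_r(s)$. In particular it vanishes when $r>\deg J$.

Thus $\F^m_s$ and $\F^m_\infty$ lie in $\bigoplus_{r\leq m}\h^*_r$. Comparing dimensions, $\F^m_\infty$ equals this sum. This gives the Kostant property. It also shows that $J_k^{(m_k)}=p_{m_k}v_k$, with constant vectors $v_k$ forming a basis.

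By Lemma \ref{2.3}, $R(s)$ preserves each $\h^*_r$. It acts there by $p_r(s)/p_r(-s)$, as one sees from the $J_k$ with $m_k=r$. So for every $J$ the quotient $J^{(r)}/p_r$ is an even polynomial of degree at most $\deg J-r$. By induction on $m_k$, the lower components of $J_k(s\rho)$ can then be removed by subtracting the earlier generators multiplied by polynomials in $(\lambda,\lambda)$.
\end{proof}

\textbf{Remark}. Consequently $\F^m_s=\F_\infty^{\min(m,r-1)}$ if $s=-1/r$ with $r$ a positive integer, and $\F^m_s=\F^m_\infty$ otherwise.

\subsection{}\label{3.3}

Now let $\g=\mathfrak{sl}(n)$, let $V$ be the Schur module of $(Kn-p,1^p)$, and set $d=n-1-p$. Then $V_0$ is the weight space $(K,\ldots,K)$ for $GL(n)$. A partition of $2K$ with at most two rows contained in a hook is $(2K)$ or $(2K-1,1)$. So only the spins $K$ and $K-1$ occur.

The weight space $(K,\ldots,K)$ of $S^{Kn-p}\C^n\otimes\Lambda^p\C^n$ is $\Lambda^p\C^n=\Lambda^p\h^*\oplus\Lambda^{p-1}\h^*$ under permutation matrices. By Pieri's rule and induction on $p$, these matrices act on $V_0$ as on $\Lambda^p\h^*$. The action of $W$ differs from theirs by $\sgn^K$, so $V_0\cong\Lambda^d\h^*\otimes\sgn^{K-1}$. Under this identification, the vectors of spin $K-1$ for $\alpha$ form $\Lambda^d\alpha^\perp$, and those of spin $K$ form $\alpha\wedge\Lambda^{d-1}\alpha^\perp$.

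Let $J_1,\ldots,J_{n-1}$ be the generators of Proposition \ref{3.2}, so that $m_k=k$. As in Solomon's theorem \cite{So}, we form their exterior products. For $S\subset\{1,\ldots,n-1\}$ with $|S|=d$, put
$$J_S(\lambda)=\Pi(\lambda)\bigwedge_{k\in S}J_k(\lambda/K),\qquad \Pi=\prod_{\alpha\in\Delta^+}\prod_{j=1}^{K-1}(\alpha^\vee+j).$$

\begin{prop}
The $J_S$ are free generators of $Z(V)$, and
$$J_S(s\rho)=\Pi(s\rho)\prod_{k\in S}p_k(s/K)\ \bigwedge_{k\in S}v_k .$$
In particular $V$ has the Kostant property.
\end{prop}

\begin{proof}
Each $J_k(\lambda/K)$ is the sum of an $s_i$ invariant map to $\alpha_i^\perp$ and of $(h_i+K)\alpha_i$ times an $s_i$ invariant polynomial. Also $\Pi$ is $(h_i+1)\cdots(h_i+K-1)$ times an $s_i$ invariant polynomial. Hence $J_S$ satisfies \eqref{Z}.

The determinant of the $J_S$ is a non-zero multiple of
$$\Pi^{\binom{n-1}{d}}\prod_{\alpha\in\Delta^+}(\alpha^\vee+K)^{\binom{n-2}{d-1}},$$
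which is \eqref{det}. So the $J_S$ are free generators. The formula follows from Proposition \ref{3.2}. Their leading terms are linearly independent at $\rho$, so they compute both filtrations as in \ref{2.2}. This gives the last assertion.
\end{proof}

\section{A Reduction}

In this section $V$ is non-trivial. Let $K\geq1$ be the largest integer such that $K\alpha$ is a weight of $V$ for some root $\alpha$. Thus $V$ is small exactly when $K=1$.

\subsection{}\label{4.1}

The module $V$ has a basis of weight vectors, containing a highest weight vector $v_\mu$, with the following properties.

\smallskip

(B1) The matrices of all the $e_i$ and $f_i$ have non-negative entries.

(B2) For all $i$ and $k$, the kernel of $e_i^k$ is spanned by a subset of the basis.

\smallskip

Indeed, Kang and Kashiwara \cite{KK} identify $V$, in every type, with the complexified Grothendieck group of the cyclotomic Khovanov-Lauda-Rouquier algebras at $q=1$. The $e_i$ and $f_i$ are induced by exact functors. So the classes of the simple modules satisfy (B1). They form a perfect basis \cite{LV,KOP}, which gives (B2).

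Let $\B$ be the part of this basis lying in $V_0$, and normalize $\langle v_\mu,v_\mu\rangle=1$. For $b\in\B$ set
$$\tau(b)=\{i\in I: e_i^Kb\neq0\}.$$
Write $\pi_i=\pi_{i,K}$. Its kernel is spanned by the $b$ with $i\notin\tau(b)$, and its rank is $\dim V_{K\alpha_i}$.

\subsection{}\label{4.2}

Put $N=o(\mu)$ and
$$u=\sum\ \prod_{t=1}^N(\rho,\alpha_{i_1}+\cdots+\alpha_{i_t})^{-1}\ f_{i_1}\cdots f_{i_N}v_\mu ,$$
the sum being over all sequences with $\alpha_{i_1}+\cdots+\alpha_{i_N}=\mu$.

\begin{lemma}
\textup{(i)} For every $b\in\B$, both $\langle u,b\rangle$ and the coefficient $u_b$ of $b$ in $u$ are positive.

\textup{(ii)} The orthogonal of $\F^{N-1}_\infty$ in $V_0$ is $\C u$.
\end{lemma}

\begin{proof}
The vectors $f_{i_1}\cdots f_{i_N}v_\mu$ span $V_0$. By (B1) they have non-negative coordinates, and they pair non-negatively with each $b$. All of them occur in $u$ with positive coefficient. This gives (i).

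View a homogeneous element of $(V\otimes S(\g))^\g$ of degree $m<N$ as an equivariant map $\varphi:\g\to V$. Let $x\in\h$ correspond to $\rho$, and put $e=\sum e_i$. Since $x+e$ is conjugate to $x$ under the positive unipotent subgroup, $\varphi(x+e)=\sum w_\beta$, where $\beta$ runs over sums of positive roots, $w_\beta\in V_\beta$ and $w_0=\varphi(x)$.

Conjugating by the torus gives $\varphi(x+te)=\sum t^{o(\beta)}w_\beta$, so $w_\mu=0$. On the other hand $x+e$ annihilates $\varphi(x+e)$, that is
$$(\rho,\beta)w_\beta=-\sum_i e_iw_{\beta-\alpha_i}.$$
Iterating, $\langle u,\varphi(x)\rangle=(-1)^N\langle v_\mu,w_\mu\rangle=0$. Finally $\F^{N-1}_\infty$ has codimension one, by \ref{2.2}.
\end{proof}

\subsection{}\label{4.3}

\begin{prop}
If $V$ has the Kostant property, then all the sets $\tau(b)$, $b\in\B$, have the same non-zero cardinality.
\end{prop}

\begin{proof}
Write $\mathbf J$ in the basis $\B$. If $i\in\tau(b)$, the coefficient of $b$ in $J$ depends only on $\pi_iJ$. By \eqref{Z}, the row of $\mathbf J$ indexed by $b$ is thus divisible by $\prod_{i\in\tau(b)}(h_i+K)$.

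Dividing out these factors removes $\prod_i(h_i+K)^{\dim V_{K\alpha_i}}$ from \eqref{det}. No other factor of \eqref{det} vanishes at $-K\rho$, because $j\leq K$ there. Also $\mathbf J(K\rho)$ is invertible. Hence, with $t=s+K$,
$$R(s)=D(t)M(t),\qquad D(t)b=t^{|\tau(b)|}b,$$
where $M(t)$ is regular and invertible at $t=0$.

By Lemmas \ref{2.3} and \ref{4.2}(ii), $R(s)u=a(t)u$ for a non-zero rational function $a$. Let $d$ be its order at $t=0$. Taking the coefficient of $b$ gives
$$a(t)u_b=t^{|\tau(b)|}(M(t)u)_b ,$$
so $d\geq|\tau(b)|$. As $R(s)$ is self-adjoint, we also have
$$t^{|\tau(b)|}\langle u,b\rangle=\langle u,R(s)M(t)^{-1}b\rangle=a(t)\langle u,M(t)^{-1}b\rangle ,$$
so $|\tau(b)|\geq d$. Both deductions use Lemma \ref{4.2}(i). Finally some $\tau(b)$ is non-empty, by the choice of $K$.
\end{proof}

In particular, the Kostant property forces
\begin{equation}\label{ker}
\bigcap_{i\in I}\ker\pi_i=0 .
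\end{equation}

\section{Modules which are not Small}

Suppose that $V$ has the Kostant property and that $K\geq2$. We show that $V$ belongs to case (c).

\subsection{}\label{5.1}

We shall use Cartan products. The image $vv'\in V(\nu+\nu')$ of non-zero vectors $v\in V(\nu)$ and $v'\in V(\nu')$ is non-zero, because the sum of all the $V(\nu)$ is a domain. If $e_i^{a+1}v=0$ and $e_i^{a'+1}v'=0$, then $e_i^{a+a'+1}(vv')=0$. Note also that $V(\nu)_0$ contains a non-zero vector killed by $e_i$ exactly when $\dim V(\nu)_0>\dim V(\nu)_{\alpha_i}$.

\subsection{Types $B_n,G_2$}\label{5.2}

Let $\alpha_i$ be the unique short simple root. The monoid of dominant weights in the root lattice is generated by the highest weights of the $\Lambda^k\C^{2n+1}$, $1\leq k\leq n$, in type $B_n$, and by $\varpi_1,\varpi_2$ in type $G_2$. Each generator is small and dominates the short dominant root $\varpi_1$. So $\mu$ is a sum of $p$ generators with $2\leq p\leq K$.

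For each generator $\nu$, some non-zero vector of $V(\nu)_0$ is killed by all $e_j$ with $j\neq i$. In type $B_n$ take a $\mathfrak{gl}(n)$ invariant, and in type $G_2$ compare dimensions. If $\nu$ is a generator other than $\varpi_1$, or if $\nu=2\varpi_1$, comparing dimensions gives a non-zero vector of $V(\nu)_0$ killed by $e_i$.

Suppose that some summand of $\mu$ differs from $\varpi_1$. Take a vector of the second kind for that summand, and vectors of the first kind for all the others. If instead $\mu=p\varpi_1$, take a vector of the second kind for $2\varpi_1$, and $p-2$ vectors of the first kind. Here $2\alpha_j$ is not a weight of $V(2\varpi_1)$ for $j\neq i$. In either case the Cartan product is killed by $e_k^p$ for all $k\in I$. This contradicts \eqref{ker}.

\subsection{}\label{5.3}

\begin{lemma}
If $h_k(\alpha_l)=-1$, then $\im\pi_k\cap\ker\pi_l=0$.
\end{lemma}

\begin{proof}
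A non-zero element of $\im\pi_k$ has the form $f_k^Kw$ with $w\in V_{K\alpha_k}$. Since $h_l(K\alpha_k)\leq-K$, the vector $e_l^Kw$ is non-zero. It has eigenvalue $K$ under $h_k$. Hence $e_l^Kf_k^Kw=f_k^Ke_l^Kw\neq0$.
\end{proof}

\subsection{}\label{5.4}

\begin{lemma}
Suppose that $\g$ has rank at least two and is not of type $B_n$ or $G_2$. Then only the spins $K$ and $K-1$ occur in $V_0$ for a short root.
\end{lemma}

\begin{proof}
Choose an end node $i$ of the Dynkin diagram such that $\alpha_i$ and its neighbour $\alpha_j$ are short. Put $Y_k=V_0\cap\ker e_k^{K-1}$. We must show that $Y_i=0$.

Suppose that $b\in\B\cap Y_j$ and $i\in\tau(b)$. Set $v=f_ie_ib-K(K+1)b$, and let $b'$ occur in $v$. Then $i\notin\tau(b')$, since $\pi_iv=0$. For $k\neq i,j$, the operator $e_k$ commutes with $f_ie_i$, so $k\notin\tau(b)$ implies $k\notin\tau(b')$. By the Serre relation,
$$e_j^Ke_i=e_ie_j^K+K[e_j,e_i]e_j^{K-1}.$$
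Hence $e_j^Kv=0$ and $j\notin\tau(b')$. Thus $\tau(b')$ is a proper subset of $\tau(b)$, which Proposition \ref{4.3} forbids. So $v=0$ and $b\in\im\pi_i\cap\ker\pi_j$, contrary to Lemma \ref{5.3}.

This proves $\pi_iY_j=0$. Conjugating by $s_is_js_i$ gives $\pi_jY_i=0$, and clearly $\pi_iY_i=0$.

For $k\neq i,j$, the projection $\pi_k$ is a polynomial in $f_ke_k$, so it preserves $Y_i$. Let $l$ be the neighbour of $k$ on the path to $i$. Then $\alpha_l$ is not longer than $\alpha_k$, so $h_k(\alpha_l)=-1$. By induction on the distance from $i$,
$$\pi_kY_i\subset\im\pi_k\cap Y_i\subset\im\pi_k\cap\ker\pi_l=0 .$$
Now \eqref{ker} gives $Y_i=0$.
\end{proof}

\subsection{Types $C_n,D_n,E_n,F_4$}\label{5.5}

Here $\g$ has a Levi subalgebra of type $C_3$ or $D_4$. The generators $\nu$ of the dominant weights in the root lattice of these two algebras are listed below, up to triality. With each we give $(\dim V(\nu)_0,\dim V(\nu)_\alpha)$ for a short root $\alpha$.
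$$\begin{array}{lllll}
C_3:&\varpi_2\ (2,1),&2\varpi_1\ (3,1),&\varpi_1+\varpi_3\ (4,3),&2\varpi_3\ (4,2);\\[2pt]
D_4:&\varpi_2\ (4,1),&2\varpi_1\ (3,1),&\varpi_1+\varpi_3+\varpi_4\ (14,7).
\end{array}$$
By \ref{5.1}, every non-zero zero weight space for these algebras contains a non-zero vector of spin $0$ for $\alpha$. Hence so does $V_0$. As $K\geq2$, this contradicts Lemma \ref{5.4}.

\subsection{Type $A_{n-1}$}\label{5.6}

For $n=2$ every $V$ belongs to case (c). Let $n\geq3$ and write $\mu=(\mu_1,\ldots,\mu_n)$ with sum zero. Then $K=\min(\mu_1,-\mu_n)$. Passing to $V^*$ if necessary, $V$ is the Schur module of a partition $\nu$ of $Kn$ with $\nu_n=0$ and $\nu_1\geq2K$.

Suppose $\nu_2\geq2$. Then $\nu$ contains $\kappa=(2K-2,2)$. Since $\nu_{n-1}\leq K\leq2K-2$, the columns of $\nu/\kappa$ have length at most $n-2$. So the skew Schur module $\nu/\kappa$ of $GL(n-2)$ is non-zero. Having degree $K(n-2)$, it has the weight $(K,\ldots,K)$. Restriction to $GL(2)\times GL(n-2)$ then yields a non-zero vector of $V_0$ of spin $K-2$, contrary to Lemma \ref{5.4}. Thus $\nu$ is a hook, as required.

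\section{Small Modules}

Fix $s\in\C$ outside the real interval $[-1,0]$. In this section we prove the following.

\begin{prop}
If $V$ is small and $\F^m_s\subset\F^m_\infty$ for all $m$, then $V$ is on the list in \textup{\ref{1.3}}.
\end{prop}

\subsection{}\label{6.1}

Let $A_i=h_i^{-1}(1-s_i)$ be the BGG operators on $S(\h)$, and set
$$T_i=s_i-A_i=1-(h_i+1)A_i .$$
The $T_i$ define an action of $W$, coming from the polynomial representation of the graded Hecke algebra \cite{L}. We call it the twisted action. It preserves the degree filtration and induces the usual action on the associated graded space.

The polynomials fixed by $T_i$ are the $s_i$ invariants. Those negated by $T_i$ are $h_i+1$ times the $s_i$ invariants. So for small $V$, condition \eqref{Z} says that $Z(V)=(V_0\otimes S(\h))^W$, with the twisted action on the second factor. In particular all our filtrations split along any decomposition of the $W$ module $V_0$.

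Let $\Sigma\subset\Delta$ be stable under its own reflections, and put $b=|\Sigma\cap\Delta^+|$. Let $\sigma_\Sigma$ be the span of the $W$ translates of
$$P^0_\Sigma=\prod_{\alpha\in\Sigma\cap\Delta^+}\alpha^\vee .$$
This is a Macdonald representation. It is simple, it occurs once in $S^b(\h)$, and it does not occur in lower degree \cite[11.2]{C}. So the polynomials of degree at most $b$ contain a unique copy $\tilde\sigma_\Sigma$ of it for the twisted action. Taking leading terms is an isomorphism $P\mapsto P^0$ of $\tilde\sigma_\Sigma$ onto $\sigma_\Sigma$. Let $P_\Sigma$ be the preimage of $P^0_\Sigma$.

Assume the hypothesis of the proposition. By \eqref{det} and the choice of $s$, we have $\F^m_s=\F^m_\infty$. Suppose that $\sigma_\Sigma$ occurs in $V_0$. Up to a scalar there is just one invariant of degree at most $b$ with values in that summand, and its coordinates span $\tilde\sigma_\Sigma$. Hence there is a constant $C\neq0$ such that
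\begin{equation}\label{prop}
P(s\rho)=C\,P^0(\rho)\qquad\text{for all }P\in\tilde\sigma_\Sigma .
\end{equation}
Take $j\in I$ and apply this to $P_\Sigma$ and to $(T_j-1)P_\Sigma$. We obtain
\begin{equation}\label{test}
r(s)=r(\infty),\qquad\text{where}\quad r(t)=\frac{t+1}{t}\left(\frac{P_\Sigma(t\,s_j\rho)}{P_\Sigma(t\rho)}-1\right).
\end{equation}
For each small $V$ off the list, we shall find $\Sigma$ such that $\sigma_\Sigma$ occurs in $V_0$ and \eqref{prop} fails. There is no such module in type $G_2$.

\subsection{}\label{6.2}

For $L\subset I$, let $\Delta_L$, $W_L$ and $\h_L$ be the corresponding root system, Weyl group and span of coroots. Put $\Sigma'=\Sigma\cap\Delta_L$, and define $\tilde\sigma_{\Sigma'}\subset S(\h_L)$ relative to $W_L$.

\begin{lemma}
\textup{(i)} If $\Sigma'$ is $W_L$ stable, then $P_{\Sigma'}=\prod_{\alpha\in\Sigma'\cap\Delta^+}(\alpha^\vee+1)$.

\textup{(ii)} If $\Sigma=\Sigma'$, then $\tilde\sigma_{\Sigma'}\subset\tilde\sigma_\Sigma$ and $P_\Sigma=P_{\Sigma'}$.

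\textup{(iii)} Suppose that $\Sigma=\Sigma'\cup\{\pm\gamma\}$, with $\gamma\in\Delta^+$ orthogonal to $\Delta_L$, and that some element of $W_L$ acts by $-1$ on $\h_L$. Then there is $c\in\C$ such that $(\gamma^\vee+c)\tilde\sigma_{\Sigma'}\subset\tilde\sigma_\Sigma$ and $P_\Sigma=(\gamma^\vee+c)P_{\Sigma'}$.
\end{lemma}

\begin{proof}
For $i\in L$, the product in (i) is negated by $T_i$ if $\alpha_i\in\Sigma'$, and is fixed otherwise. So it spans $\tilde\sigma_{\Sigma'}$.

Write $S(\h)=S(\mathfrak z)\otimes S(\h_L)$, where $\mathfrak z=\h^{W_L}$. The twisted action of $W_L$ affects only the second factor. In (ii) and (iii), $P_\Sigma$ generates under $W_L$ a copy of $\sigma_{\Sigma'}$, because $P^0_\Sigma$ does. In (ii), the only such copy in degree at most $b$ is $\tilde\sigma_{\Sigma'}$. In (iii), $\sigma_{\Sigma'}$ occurs in $S(\h_L)$ only in degrees of one parity. Its isotypic component in degree at most $b$ is therefore $(\C+\mathfrak z)\tilde\sigma_{\Sigma'}$. Comparing leading terms finishes the proof.
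\end{proof}

\subsection{Types $A,D,E$}\label{6.3}

Let $\Sigma=\Delta_L$. Suppose that a node $j\notin L$ is joined to $q\geq2$ components of $L$, of types $A_{a_1},\ldots,A_{a_q}$, in each case at an end node. Necessarily $q\leq3$. By Lemma \ref{6.2}(i),(ii),
$$r(s)=x^{-1}\Big(\prod_{k=1}^q(1+a_kx)-1\Big)=E_1+E_2x+E_3x^2,\qquad x=\frac{s}{s+1},$$
where the $E_k$ are the elementary symmetric functions of $a_1,\ldots,a_q$. So \eqref{test} reads
$$(x-1)\big(E_2+E_3(x+1)\big)=0 .$$
This is impossible, since $E_2>0$, $E_3\geq0$, and $x$ is neither $1$ nor a negative real number. It remains to find $L$ and $j$.

\smallskip

In type $A_{n-1}$, up to duality $V$ is the Schur module of a partition $\nu$ of $n$. By Schur-Weyl duality $V_0=\sigma_{\Delta_L}$, where $L$ has consecutive blocks of sizes $\nu_1,\nu_2,\ldots$. If $\nu$ is not a hook, take $j=\nu_1$.

\smallskip

In the other classical types, let $x_{\pm a}$ be standard weight vectors of the natural module and $y_a$ the standard coordinates on $\h^*$. Set
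$$\omega_a=x_a\wedge x_{-a},\qquad \omega_S=\bigwedge_{a\in S}\omega_a,\qquad \eta_a=x_a\otimes x_{-a}+x_{-a}\otimes x_a,\qquad y_S=\prod_{a\in S}y_a .$$
In type $D_n$, the small modules off the list have $\mu=(1^{2k})$ with $k\geq2$, or $\mu=(2,1^{2k})$ with $k\geq0$, up to a diagram automorphism. When $\mu_n\neq0$, the module constructed below is the sum of two conjugate simple modules, and it suffices to treat either one.

The zero weight space of $\Lambda^{2k}\C^{2n}$ has basis $\omega_S$, $|S|=k$. It is isomorphic to the span of the $y_S$. Take $L=\{1,3,\ldots,2k-1\}$ and $j=2$.

The module with highest weight $(2,1^{2k})$ is the common kernel of multiplication and contraction on $\C^{2n}\otimes\Lambda^{2k+1}\C^{2n}$. It contains the vectors $(\eta_a-\eta_b)\wedge\omega_S$, where $|S|=k$ and $a,b\notin S$. Their span is isomorphic to that of the $(y_a^2-y_b^2)y_S$. The latter span contains $P^0_{\Delta_L}$ for
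$$\begin{array}{lll}
L=\{1,3,\ldots,2k-1\}\cup\{n-1,n\},&j=n-2,&\text{if }n\geq2k+2,\\[2pt]
L=\{1,2\}\cup\{4,6,\ldots,n-1\},&j=3,&\text{if }n=2k+1 .
\end{array}$$

\smallskip

In type $E$, the small modules and their zero weight spaces are given by Reeder \cite{Re}. The table lists those off our list, up to duality, each with a constituent of $V_0$ in the notation of \cite{C}. That constituent is the Macdonald representation $\sigma_{\Delta_L}$ for the $L$ shown; see \cite[Ch. 6]{GP}. In every case we take $j=4$.
$$\begin{array}{c|c|c|c}
L&E_6&E_7&E_8\\ \hline
\{3,5\}&\varpi_1+\varpi_6:\ \phi_{20,2}&\varpi_6:\ \phi_{27,2}&\varpi_1:\ \phi_{35,2}\\
\{2,3,5\}&\varpi_4:\ \phi_{30,3}&\varpi_3:\ \phi_{56,3}&\varpi_7:\ \phi_{112,3}\\
\{1,3,5\}&\varpi_1+\varpi_3:\ \phi_{64,4}&\varpi_2+\varpi_7:\ \phi_{120,4}&\varpi_2:\ \phi_{210,4}\\
\{1,3,5,6\}&3\varpi_1:\ \phi_{24,6}&&\\
\{2,5,7\}&&2\varpi_7:\ \phi_{21,3}&
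\end{array}$$

\subsection{Type $B_n$}\label{6.4}

The modules to consider are the $\Lambda^k\C^{2n+1}$ with $3\leq k\leq n$. The zero weight space has basis $\omega_S$ for $k$ even, and $x_0\wedge\omega_S$ for $k$ odd, where $|S|=\lfloor k/2\rfloor$. It is isomorphic to the span of the squarefree monomials of degree $p$, where $p=k/2$ or $p=n-(k-1)/2$ respectively. Thus $2\leq p\leq n-1$.

So $V_0=\sigma_\Sigma$, where $\Sigma$ consists of the short roots of the Levi subsystem of type $B_p$. By Lemma \ref{6.2}, $P_\Sigma=\prod_{a>n-p}(2y_a+1)$. With $j=n-p$ we find
$$r(s)=\frac{2(s+1)}{(2p-1)s+1},$$
which never equals $r(\infty)$.

\subsection{Type $C_n$}\label{6.5}

The modules to consider have $\mu=(1^{2k})$ or $(2,1^{2k})$, with $k\geq1$. Put $\epsilon=0$ in the first case and $\epsilon=1$ in the second.

The module $V(1^{2k})$ is the primitive part of $\Lambda^{2k}\C^{2n}$. It contains the products $\bigwedge_{t=1}^k(\omega_{a_t}-\omega_{b_t})$ with distinct indices. Wedging these with $\eta_c$, for a further index $c$, gives zero weight vectors of $\C^{2n}\otimes V(1^{2k+1})$, each negated by a long reflection. They lie in $V(2,1^{2k})$, since long reflections act trivially on the zero weight spaces of the other summands. In both cases $V_0$ contains $\sigma_\Sigma$, where
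$$P^0_\Sigma=y_c^{\,\epsilon}\prod_{t=1}^k(y_{a_t}^2-y_{b_t}^2).$$
We may place the indices as we please, since conjugate subsystems give the same representation.

Condition \eqref{prop} passes to lower rank. If $y_1$ does not occur in $P^0_\Sigma$, then Lemma \ref{6.2}(ii) shows that it passes to $C_{n-1}$. Suppose instead that $P^0_\Sigma=(y_1^2-y_2^2)P^0_{\Sigma''}$. Then Lemma \ref{6.2}(iii), with $L$ of type $A_1\times C_{n-2}$, gives
$$(y_1-y_2+1)(y_1+y_2+c')\,\tilde\sigma_{\Sigma''}\subset\tilde\sigma_\Sigma$$
for some constant $c'$. The first two factors are non-zero at $s\rho$, by \eqref{prop} for $P_\Sigma$. So \eqref{prop} passes to $\Sigma''$ in $C_{n-2}$. We are reduced to three cases.

\smallskip

\textbf{Case 1}: $n=3$, $k=1$, $\epsilon=0$. By Lemma \ref{6.2} we may take $P_\Sigma=(y_2-y_3+1)(y_2+y_3+1)$. For $j=1$ we find $r(s)=(5s+2)/(3s+1)$, which never equals $5/3$.

\smallskip

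\textbf{Case 2}: $n=3$, $k=1$, $\epsilon=1$. Here $\sigma_\Sigma$ contains $\prod_{a<b}(y_a-y_b)$, so we may replace $\Sigma$ by $\Delta_{\{1,2\}}$. For $j=3$ we find
\begin{equation}\label{A2}
r(s)=\frac{10s+4}{2s+1},
\end{equation}
which never equals $5$.

\smallskip

\textbf{Case 3}: $n=4$, $k=2$, $\epsilon=0$. By Lemma \ref{6.2}, for some constant $c$,
$$P_\Sigma=(y_1-y_2+1)(y_1+y_2+c)(y_3-y_4+1)(y_3+y_4+1).$$
The group $\langle s_2,s_3\rangle$ acts on $\sigma_\Sigma$ by its reflection representation. So $\tilde\sigma_\Sigma$ is spanned by an $s_2$ invariant and an $s_3$ invariant polynomial. It is therefore killed by $A_2A_3A_2=A_3A_2A_3$. One computes $A_3A_2A_3P_\Sigma=2(c-2)$, whence $c=2$. With $\rho=(4,3,2,1)$ and $j=2$,
$$r(s)=\frac{25s^2+24s+5}{7s^2+9s+2}.$$
The only solution of \eqref{test} is $s=-5/19$, which we have excluded.

\subsection{Type $F_4$}\label{6.6}

The modules to consider are $V(\varpi_3)$ and $V(\varpi_4)$.

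One has $\Lambda^2V(\varpi_4)=\g\oplus V(\varpi_3)$. The zero weight space of the left hand side contains the $W$ module of odd functions on the short roots. Let $\Sigma=\Delta_{\{3,4\}}$. The cubic $P^0_\Sigma$ does not vanish at the short root $\alpha_3+\alpha_4$, so $\sigma_\Sigma$ embeds in this module of functions. As $\sigma_\Sigma\not\cong\h$, it occurs in $V(\varpi_3)_0$. Taking $j=2$ gives \eqref{A2} again.

On $V(\varpi_4)_0$ the long reflections act trivially, and $\langle s_3,s_4\rangle$ acts by its reflection representation. This module is $\sigma_\Sigma$ for $\Sigma=\{\pm\varepsilon_1,\ldots,\pm\varepsilon_4\}$. Put $z_a=\varepsilon_a^\vee$. Lemma \ref{6.2}, with $L=\{1,2,3\}$, gives
$$P_\Sigma=(z_1+c)(z_2+1)(z_3+1)(z_4+1).$$
As in Case 3 above, $0=A_3A_4A_3P_\Sigma=2(c-2)$. The $z_a$ take the values $(11,5,3,1)$ at $\rho$ and $(10,6,4,2)$ at $s_4\rho$. So for $j=4$,
$$r(s)=\frac{63s^2+38s+5}{33s^2+17s+2}.$$
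The only solution of \eqref{test} is $s=-13/61$, which is again excluded. This proves the proposition.

\section{The Solution of the Kostant Problem}

\subsection{}\label{7.1}

\begin{thm}
Let $V$ be a finite dimensional simple $\g$ module with $V_0\neq0$. The following are equivalent.

\textup{(i)} $\F^m_s\subset\F^m_\infty$ for all $m$ and all $s\in\C$.

\textup{(ii)} For infinitely many $s\in\C$, one has $\F^m_s\subset\F^m_\infty$ for all $m$.

\textup{(iii)} $V$ is on the list in \textup{\ref{1.3}}.

\noindent If $V$ is small, they are also equivalent to the inclusions holding at a single $s\notin[-1,0]$.
\end{thm}

\begin{proof}
The conditions $J_k(s\rho)\in\F^{d_k}_\infty$ are polynomial in $s$, so (i) and (ii) are equivalent. By \ref{2.2} and Propositions \ref{3.2} and \ref{3.3}, (iii) implies (i). The converse is proved in Section 5 when $V$ is not small. For small $V$ it follows from Section 6, which also gives the last assertion.
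\end{proof}

\subsection{}\label{7.2}

\begin{thm}
Let $V$ be as above. The enveloping filtration $\F_{-2}$, defined by the ordinary Harish-Chandra map and evaluation at $\rho$, equals the symmetric filtration $\F_\infty$ if and only if $V$ is on the list in \textup{\ref{1.3}}, with $K=1$ in case \textup{(c)}.
\end{thm}

\begin{proof}
Equality forces $\F^m_{-2}=V_0$ for large $m$, that is $\det\mathbf J(-2\rho)\neq0$. By \eqref{det}, this holds exactly when $V$ is small. For small $V$, equality is equivalent to inclusion by \ref{2.2}, and we apply Theorem \ref{7.1} with $s=-2$. The small modules on the list are those of (a), (b), and (c) with $K=1$.
\end{proof}

\textbf{Remark 1}. Some restriction on $s$ is needed in the last assertion of Theorem \ref{7.1}, even where $\det\mathbf J(s\rho)\neq0$. In Case 3 of \ref{6.5} the space $V_0$ is two dimensional, so \eqref{test} is equivalent to \eqref{prop}. Thus for the module $V(\varpi_4)$ of $\mathfrak{sp}(8)$, which is not on the list, one has $\F_{-5/19}=\F_\infty$.

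\medskip

\textbf{Remark 2}. For a non-small module off the list, Theorem \ref{7.1} shows that the inclusions hold for only finitely many $s$. We have not determined these values. In particular we do not know whether one of them can be positive.

\end{document}
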